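# Odds ratios and the compatibility of bivariate distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which bounds on odds ratios force consistent bivariate distributions to be the margins of one random vector, whatever the state spaces and the univariate margins. Association is measured by the largest value $\tau$ of Yule's coefficient of colligation. We show that three bivariate distributions are compatible if $\tau_{12}+\tau_{13}+\tau_{23}\le1$, and that every boundary point of this condition is sharp. This determines the density-ratio constant of Gladkov, Kolesnikov and Zimin: $\lambda_{32}=2$. We also obtain the exact criterion for all graphs without a $K_4$ minor, a dimension-free criterion for complete graphs, and the expansion $\lambda_{n2}=1+2/n+O(n^{-2}\log n)$.

*Keywords:* compatibility, marginal problem, odds ratio, Birkhoff contraction coefficient, multistochastic transport.

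## 1. Introduction

Three coins cannot fall so that every two of them disagree. Hence three bivariate distributions with matching univariate margins need not come from a trivariate one. Deciding when they do is a problem that goes back to Dall'Aglio [3]; see Joe [9], Chapter 3, for its role in dependence modeling. Vorob'ev [15] showed that consistency is always sufficient exactly when the pattern of prescribed margins is acyclic. For other patterns, Kellerer [10] gave a criterion by duality, which involves infinitely many inequalities and is rarely easy to check.

One expects weakly dependent margins to be compatible. Gladkov, Kolesnikov and Zimin [8] made this precise in their study of the multistochastic Monge–Kantorovich problem. Suppose that a distribution $\mu_\alpha$ is given for each $k$-element set $\alpha\subset\{1,\dots,n\}$, and that these agree on common coordinates. Suppose also that, for some probability measures $\nu_1,\dots,\nu_n$,

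$$
0<m\le \frac{d\mu_\alpha}{d\bigotimes_{i\in\alpha}\nu_i}\le M\qquad\text{for all }\alpha. \tag{1.1}
$$

They proved that a joint distribution exists if $M/m$ is close enough to 1. This leaves the following problem.

> *What is the supremum $\lambda_{nk}$ of the numbers $\lambda$ for which $M/m\le\lambda$ guarantees a joint distribution?*

For three variables, Section 3 of [8] gives $3/2\le\lambda_{32}\le2$. It also shows that ratio 2 suffices in the special case where the $\nu_i$ are the univariate margins of the family. As far as we know, neither the value of $\lambda_{32}$ nor the behavior of $\lambda_{n2}$ for large $n$ has been determined. We treat both as instances of a question that involves no reference measures.

> *Which bounds on the odds ratios of consistent bivariate distributions guarantee a joint distribution?*

Section 2 introduces the coefficient in which the answer is stated. Section 3 answers the question completely for three variables, and more generally when the prescribed pairs form a graph without a $K_4$ minor. There the worst case turns out to be that of symmetric random signs. Section 4 treats complete graphs and returns to (1.1). We prove that $\lambda_{32}=2$, that $\lambda_{n2}-1\sim2/n$, and that $\lambda_{nk}-1$ has order $n^{-k/2}$ for each even $k$. Section 5 discusses what remains open.

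Throughout, state spaces are Polish and sets are Borel. A distribution on a product of two finite sets is identified with its matrix of probabilities. A matrix is *positive* if all its entries are. We write $x_+=\max\{x,0\}$, and $K_n$ is the complete graph on $\{1,\dots,n\}$.

## 2. Colligation and compatibility

### 2.1. The colligation coefficient

**Definition 2.1 (Colligation coefficient, $\tau$).** For a finite measure $\mu$ on $E\times F$, let $R(\mu)$ be the least $R\ge1$ such that

$$
\mu(A\times B)\,\mu(A'\times B')\le R^2\,\mu(A\times B')\,\mu(A'\times B) \tag{2.1}
$$

for all $A,A'\subset E$ and $B,B'\subset F$. The *colligation coefficient* of $\mu$ is

$$
\tau(\mu)=\frac{R(\mu)-1}{R(\mu)+1}.
$$

If no such $R$ exists, we set $R(\mu)=\infty$ and $\tau(\mu)=1$.

Thus $R^2$ is the largest odds ratio. For a $2\times2$ table, $\tau$ is the absolute value of the coefficient of Yule [16]. We collect the properties that we need.

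**Proposition 2.1.** *Let $\mu$ be a distribution on $E\times F$ with margins $\mu_E,\mu_F$.*

(i) *Applying a measurable map to each coordinate does not increase $\tau$. Moreover, $\tau(\mu)=0$ if and only if $\mu=\mu_E\otimes\mu_F$.*

(ii) *If $\mu$ has a density with values in $[m,M]$ relative to a product measure, then $R(\mu)\le M/m$.*

*Assume now that $E,F$ are finite and that the margins are positive.*

(iii) *$\tau(\mu)<1$ if and only if $\mu$ is positive. It suffices to check (2.1) on singletons. In particular, $\tau$ is unchanged by positive rescaling of rows and columns, and the condition $\tau\le t$ is closed.*

(iv) *For positive matrices $P,Q$ of matching sizes, $\tau(PQ)\le\tau(P)\tau(Q)$.*

(v) *For $0<\varepsilon<1$, the matrix $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\,\mu_E\otimes\mu_F$ is positive, and $\tau(\mu_\varepsilon)\le\tau(\mu)$, with strict inequality if $\tau(\mu)>0$.*

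*Proof.* Parts (i) and (ii) are immediate from (2.1).

(iii) If $\mu(x,y)=0$, choose $x',y'$ with $\mu(x,y')\mu(x',y)>0$. Then (2.1) fails for every $R$. The inequality for sets follows by summing the inequalities for singletons, which gives the other claims.

(iv) Hilbert's projective distance between positive vectors is $d(u,v)=\log\max_{x,y}(u_xv_y)/(u_yv_x)$. Birkhoff's theorem states that the best Lipschitz constant of $u\mapsto Pu$ for this distance is exactly $\tau(P)$; see [2] and [6]. Best Lipschitz constants are submultiplicative.

(v) If $\mu$ has a zero entry, use (iii). Otherwise $\mu_\varepsilon=\mu Q$ for the positive matrix $Q(y,y')=(1-\varepsilon)1_{\{y=y'\}}+\varepsilon\mu_F(y')$, and (iv) applies with $\tau(Q)<1$. ∎

**Example 2.1.** For $r\in[-1,1]$, let $\sigma_r(x,y)=(1+rxy)/4$ on $\{-1,1\}^2$. This is the law of two symmetric signs with correlation $r$, and $\tau(\sigma_r)=|r|$.

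### 2.2. Safe bounds

Let $G$ be a simple graph on $\{1,\dots,n\}$. A *consistent family* on $G$ consists of a distribution $\mu_i$ for each vertex and a coupling $\mu_{ij}$ of $\mu_i$ and $\mu_j$ for each edge. It is *compatible* if all these are margins of one distribution.

**Definition 2.2 (Safe vector, $\mathcal S(G)$).** A vector $t=(t_e)$ with entries in $[0,1]$, indexed by the edges of $G$, is *safe* if every consistent family with $\tau(\mu_e)\le t_e$ for all $e$ is compatible. The set of safe vectors is denoted by $\mathcal S(G)$.

**Question 1.** *What is $\mathcal S(G)$?*

The next result allows us to work with finite tables. It holds for prescribed margins of any dimension.

**Proposition 2.2.** *A consistent family is compatible if, for every choice of finite partitions of the state spaces, the induced family of finite tables is compatible.*

*Proof.* For $N\ge1$, partition the $i$th state space into finitely many cells of diameter at most $1/N$ and one cell of $\mu_i$-measure at most $1/N$. Take a joint law for the induced tables. Draw one cell for each coordinate from this law. Then draw the coordinates independently, the $i$th from $\mu_i$ conditioned on its cell.

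The resulting laws $\pi_N$ have univariate margins $\mu_i$, so they form a tight sequence. On each prescribed set $\alpha$ of coordinates, the margin of $\pi_N$ agrees with $\mu_\alpha$ on all products of cells. It therefore converges weakly to $\mu_\alpha$. Any weak limit point of $(\pi_N)$ has the required margins. ∎

By Proposition 2.1(i), bounds on $\tau$ pass to the induced tables, and so does (1.1). Null cells can be discarded. *In all proofs of compatibility below, we may therefore assume that the state spaces are finite and the univariate margins positive.*

## 3. Three variables and series-parallel graphs

### 3.1. A fixed-point construction

In this subsection, $\{a,b,c\}=\{1,2,3\}$. A superscript $a$ denotes the law of the two variables other than $X_a$; for instance, $\mu^1=\mu_{23}$.

For real numbers $t_1,t_2,t_3$, put

$$
P_0=1-t_1-t_2-t_3,\qquad P_a=1-t_a+t_b+t_c .
$$

When these four numbers are positive, define

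$$
R_a=\sqrt{\frac{P_bP_c}{P_0P_a}}. \tag{3.1}
$$

They describe three symmetric signs with correlations $-t_1,-t_2,-t_3$: the atoms have masses $P_0/8,\dots,P_3/8$, and the conditional odds ratios are $R_a^{\pm2}$. Expanding the products gives

$$
P_bP_c-P_0P_a=4(t_a+t_bt_c),\qquad P_bP_c+P_0P_a=2(1+t_a^2-t_b^2-t_c^2). \tag{3.2}
$$

In particular, $R_a\ge1$ if and only if $t_a+t_bt_c\ge0$. Furthermore,

$$
R_bR_c=\frac{P_a}{P_0},\qquad R_b+R_c=\frac{P_b+P_c}{P_0R_a}.
$$

Since $P_0+P_a=2(1-t_a)$ and $P_b+P_c=2(1+t_a)$, we obtain

$$
\frac{R_bR_c+1}{R_b+R_c}=R_a\,\frac{1-t_a}{1+t_a}. \tag{3.3}
$$

The following proposition shows that the conditional odds ratios of this binary model can serve as bounds on arbitrary finite state spaces.

**Proposition 3.1.** *Let $\mu^1,\mu^2,\mu^3$ be consistent finite tables with positive univariate margins. Suppose that $\tau(\mu^a)\le t_a$ and $t_1+t_2+t_3<1$. Then they are the margins of a positive law $p$ for which, for each $a$ and $x$, the conditional law of $(X_b,X_c)$ given $X_a=x$ has $R\le R_a$.*

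*Proof.* The numbers $P_0,\dots,P_3$ are positive, and $R_a\ge1$ by (3.2).

Let $V_a$ be the space of real functions of $(x_b,x_c)$, modulo sums of a function of $x_b$ and a function of $x_c$. Write $[f]$ for the class of $f$. By Proposition 2.1(iii),

$$
\|[f]\|=\log R(e^f)=\tfrac12\max\big|f(x,y)+f(x',y')-f(x,y')-f(x',y)\big|
$$

is a norm on $V_a$. Hence the set

$$
\mathcal B=\{h=(h_1,h_2,h_3):h_a\in V_a,\ \|h_a\|\le\log R_a\}
$$

is nonempty, compact and convex.

For $h\in\mathcal B$, choose representatives of the $h_a$, and let $p_h$ maximize

$$
\sum_x p(x)\big(h_1(x)+h_2(x)+h_3(x)-\log p(x)\big)
$$

over all laws $p$ with univariate margins $\mu_1,\mu_2,\mu_3$. A change of representatives only adds a constant to this function. The maximizer is unique by strict concavity, and thus depends continuously on $h$ by compactness. It is positive, because the product law is positive and $-u\log u$ has infinite slope at 0. Lagrange multipliers now give

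$$
p_h(x)=\exp\big(h_1(x)+h_2(x)+h_3(x)+f_1(x_1)+f_2(x_2)+f_3(x_3)\big) \tag{3.4}
$$

for some functions $f_1,f_2,f_3$.

Define the continuous map $g_a(h)=[\log p_h^a]-h_a$. Summing (3.4) over $x_a$ shows that

$$
g_a(h)=\Big[\log\sum_{x_a}e^{h_c(x_a,x_b)}\,e^{f_a(x_a)}\,e^{h_b(x_a,x_c)}\Big].
$$

The sum is a product of two positive matrices whose values of $R$ are at most $R_c$ and $R_b$. By Proposition 2.1(iv), its value of $R$ is at most $(R_bR_c+1)/(R_b+R_c)$. So (3.3) yields

$$
\|g_a(h)\|\le\log R_a-\log\frac{1+t_a}{1-t_a}. \tag{3.5}
$$

Now set

$$
\Phi_a(h)=[\log\mu^a]-g_a(h),\qquad a=1,2,3. \tag{3.6}
$$

By assumption, $\|[\log\mu^a]\|\le\log\frac{1+t_a}{1-t_a}$. Together with (3.5), this shows that $\Phi$ maps $\mathcal B$ into itself. By Brouwer's theorem, it has a fixed point $h$.

At this point $[\log p_h^a]=[\log\mu^a]$, so $\log(p_h^a/\mu^a)$ is a sum of univariate functions. The two tables have the same univariate margins, and therefore

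$$
\sum(p_h^a-\mu^a)\log(p_h^a/\mu^a)=0.
$$

Every term is nonnegative, so $p_h^a=\mu^a$. Finally, by (3.4), the logarithm of the conditional law given $X_a=x$ has class $h_a$, and $\|h_a\|\le\log R_a$. ∎

**Remark 3.1.** The map (3.6) is a simultaneous version of the proportional fitting step of Deming and Stephan [4]. Birkhoff's theorem was applied to proportional fitting by Franklin and Lorenz [7]. Here it is used to produce an invariant set, so the existence of a joint law is a conclusion and not an assumption.

### 3.2. Characterization for three variables

We can now answer Question 1 for the triangle.

**Theorem 3.2 (Characterization of $\mathcal S(K_3)$).** *A vector $(t_{12},t_{13},t_{23})$ is safe if and only if*

$$
t_{12}+t_{13}+t_{23}\le1 .
$$

*Proof.* Suppose that the inequality holds, and take consistent finite tables with these bounds. Mix each table with the product of its margins, as in Proposition 2.1(v). The new tables are consistent, and their colligation coefficients sum to less than 1. By Proposition 3.1, they have a joint law $p_\varepsilon$. Any limit point of $p_\varepsilon$ as $\varepsilon\downarrow0$ has the original margins.

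Conversely, take $\mu_{ij}=\sigma_{-t_{ij}}$. Any three signs satisfy $1+x_1x_2+x_1x_3+x_2x_3\ge0$. If a joint law exists, taking expectations gives the inequality. ∎

For symmetric signs, the inequality is one of the Bell-type conditions of Suppes and Zanotti [14]. Theorem 3.2 shows that no other state spaces and no other margins require more.

**Example 3.1.** Prescribe any three success probabilities in $(0,1)$ and any three pairwise odds ratios in $[1/4,4]$. Each pair has $\tau\le1/3$, so a trivariate Bernoulli vector with these parameters exists. The number 4 cannot be increased.

### 3.3. Characterization for graphs without a $K_4$ minor

To pass to longer cycles, we need to know how weakly the two ends of a path can be coupled.

**Proposition 3.3.** *Let $\mu_{12},\mu_{13}$ be consistent finite tables with positive univariate margins. They are the margins of a law $p$ whose third bivariate margin satisfies*

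$$
\tau(p_{23})\le\big(\tau(\mu_{12})+\tau(\mu_{13})-1\big)_+ .
$$

*Proof.* By Proposition 2.1(iii), (v) and compactness, we may assume that both tables are positive. Put $t_2=\tau(\mu_{13})$ and $t_3=\tau(\mu_{12})$, both less than 1. If $t_2+t_3\le1$, apply Theorem 3.2 with $\mu_{23}=\mu_2\otimes\mu_3$.

Otherwise, choose $t$ with $t_2+t_3-1<t\le t_2t_3$, and set $t_1=-t$. Then $P_0,P_1>0$. Also $P_2\ge(1-t_2)(1+t_3)>0$, and likewise $P_3>0$. All three numbers $t_a+t_bt_c$ are nonnegative, so $R_a\ge1$. These are the only facts that were used to construct $\mathcal B$, $p_h$ and $g_a$ and to prove (3.5).

Write $L=\log\frac{1+t}{1-t}>0$, so that $\|g_1(h)\|\le\log R_1+L$. Keep $\Phi_2,\Phi_3$ as in (3.6), and define

$$
\Phi_1(h)=-\frac{\log R_1}{\log R_1+L}\,g_1(h).
$$

Again $\Phi$ maps $\mathcal B$ into itself. At a fixed point, $p_h$ has the two prescribed margins, as before, and

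$$
\|[\log p_h^1]\|=\|h_1+g_1(h)\|=\frac{L}{\log R_1+L}\,\|g_1(h)\|\le L.
$$

Thus $\tau(p_h^1)\le t$. Let $t\downarrow t_2+t_3-1$ and take a limit point. ∎

**Theorem 3.4 (Characterization of $\mathcal S(G)$).** *Let $G$ have no $K_4$ minor. Then $t$ is safe if and only if*

$$
\sum_{e\in C}(1-t_e)\ge2\qquad\text{for every cycle }C\text{ of }G. \tag{3.7}
$$

*Proof.* We first show necessity. Fix a cycle $C$ and signs $(\eta_e)_{e\in C}$ with product $-1$. Prescribe $\sigma_{\eta_et_e}$ on the edges of $C$, and $\sigma_0$ elsewhere. For every assignment of signs to the vertices, some edge $ij$ of $C$ has $x_ix_j\ne\eta_{ij}$. These events have probabilities $(1-t_e)/2$, so compatibility forces (3.7).

For sufficiency, fix finite state spaces and positive univariate margins. Call a set $\mathcal A$ of couplings of $\mu_i$ and $\mu_j$ a *constraint of length* $\ell\ge0$ if one of the following holds:

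- $\ell<1$, and $\mathcal A$ contains some coupling with $\tau\le1-\ell$;
- $\ell\ge1$, and $\mathcal A$ contains every coupling with $\tau\le\ell-1$.

In both cases, $\mathcal A$ contains a coupling with $\tau\le(1-\ell)_+$. The set $\{\mu_e\}$ is a constraint of length $1-t_e$. It is therefore enough to prove the following claim.

*If the edges of a loopless multigraph without a $K_4$ minor carry constraints, and all cycles have total length at least 2, then some joint law satisfies all constraints.*

Here two parallel edges count as a cycle. We use induction on the number of vertices plus edges. A nonempty simple graph without a $K_4$ minor has a vertex of degree at most 2; see Dirac [5]. So one of three reductions applies.

(a) *Two parallel edges.* Let their constraints $\mathcal A,\mathcal A'$ have lengths $\ell\le\ell'$. Since $\ell+\ell'\ge2$, we have $|1-\ell|\le\ell'-1$. Hence $\mathcal A\cap\mathcal A'$ is a constraint of length $\ell$. Put it on the shorter edge and delete the other.

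(b) *A vertex of degree at most 1.* Delete it. A joint law for the remaining vertices extends to it, using any coupling in the constraint of its edge, if there is one.

(c) *A vertex $v$ of degree 2, with distinct neighbors $i,j$.* Let $vi$ and $vj$ carry constraints $\mathcal A,\mathcal A'$ of lengths $\ell\le\ell'$. Let $\mathcal A''$ be the set of $ij$-margins of the laws of $(X_i,X_v,X_j)$ that satisfy both. We check that $\mathcal A''$ is a constraint of length $\ell+\ell'$. Choose $\mu\in\mathcal A$ and $\mu'\in\mathcal A'$ with $\tau(\mu)\le(1-\ell)_+$ and $\tau(\mu')\le(1-\ell')_+$.

If $\ell+\ell'<1$, Proposition 3.3 applied to $\mu,\mu'$ gives an element of $\mathcal A''$ with $\tau\le1-\ell-\ell'$.

If $\ell+\ell'\ge1$, let $\pi$ be any coupling of $\mu_i,\mu_j$ with $\tau(\pi)\le\ell+\ell'-1$. When $\ell'<1$, the coefficients of $\mu,\mu',\pi$ sum to at most 1, so $\pi\in\mathcal A''$ by Theorem 3.2. When $\ell'\ge1$, apply Proposition 3.3 to $\mu$ and $\pi$. The resulting $vj$-margin has

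$$
\tau\le\big((1-\ell)_++\min\{1,\ell+\ell'-1\}-1\big)_+\le\ell'-1.
$$

It thus lies in $\mathcal A'$, and again $\pi\in\mathcal A''$.

Replace $v$ and its two edges by an edge $ij$ with constraint $\mathcal A''$. A joint law for the smaller graph extends to $v$: draw $X_v$ given $(X_i,X_j)$ from a trivariate law as in the definition of $\mathcal A''$.

Each reduction produces a minor and preserves the condition on cycles. This proves the claim. ∎

**Remark 3.2.** For symmetric signs, conditions (3.7) are among the cycle inequalities of Barahona and Mahjoub [1]. Graphs without a $K_4$ minor play a similar role in the completion of correlation matrices; see Laurent [11]. Example 4.1 below shows that (3.7) is not sufficient for $K_4$.

## 4. Compatibility in higher dimensions

### 4.1. A dimension-free criterion

The bound on conditional odds ratios in Proposition 3.1 allows us to remove variables one at a time.

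**Proposition 4.1.** *Let $n\ge3$, and let $t_{ij}\ge0$ satisfy $t_{ij}+t_{in}+t_{jn}<1$ for all $i<j<n$. Define $t'_{ij}\in[0,1)$ by*

$$
\frac{t'_{ij}}{1+(t'_{ij})^2}=\frac{t_{ij}+t_{in}t_{jn}}{1+t_{ij}^2-t_{in}^2-t_{jn}^2}. \tag{4.1}
$$

*If $t'\in\mathcal S(K_{n-1})$, then $t\in\mathcal S(K_n)$.*

*Proof.* Apply Proposition 3.1 to each triple $\{i,j,n\}$, and let $\mu_{ij}^x$ be the resulting conditional law of $(X_i,X_j)$ given $X_n=x$. If $\theta=(R-1)/(R+1)$, then $\theta/(1+\theta^2)=(R^2-1)/(2(R^2+1))$. So (3.1) and (3.2) give $\tau(\mu_{ij}^x)\le t'_{ij}$.

The $i$th margin of $\mu_{ij}^x$ is determined by $\mu_{in}$ and does not depend on $j$. For each $x$, the family $(\mu_{ij}^x)$ is therefore consistent, and it has a joint law because $t'$ is safe. Use this as the conditional law of $(X_1,\dots,X_{n-1})$ given $X_n=x$, with $X_n\sim\mu_n$. ∎

**Theorem 4.2 (Diagonal dominance).** *Let $t_{ij}=t_{ji}\ge0$ and $s_i=1-\sum_{j\ne i}t_{ij}$. If all $s_i$ are positive and $6t_{ij}\le s_is_j$ for all $i\ne j$, then $t\in\mathcal S(K_n)$.*

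*Proof.* We prove a more general statement by induction on $n$. Let $d_i\in(0,1]$ and $c_{ij}=c_{ji}\ge0$ satisfy

$$
s_i:=d_i-\sum_{j\ne i}c_{ij}>0,\qquad 6c_{ij}\le s_is_j. \tag{4.2}
$$

We claim that $t_{ij}=c_{ij}/\sqrt{d_id_j}$ is safe. The theorem is the case $d_i=1$. The claim is trivial for $n=2$.

Let $n\ge3$. Since $s_i\le d_i\le1$, all $t_{ij}$ are at most $1/6$, and Proposition 4.1 applies. Fix $i<j<n$ and write

$$
\theta=t'_{ij},\qquad u=t_{ij},\qquad v=t_{in}t_{jn},\qquad w=t_{in}^2+t_{jn}^2 .
$$

The right-hand side of (4.1) is at most $7/34$, so $\theta<1/4$. Equation (4.1) can be rewritten as

$$
(\theta-u)(1-\theta u)=\theta w+v(1+\theta^2).
$$

Hence $u\le\theta$. Using $2v\le w$, we get

$$
(\theta-u-v)(1-\theta u)=\theta w+v\theta(\theta+u)\le\theta w(1+\theta).
$$

Since $(1+\theta)/(1-\theta u)\le2$, it follows that

$$
\theta\le\frac{u+v}{1-2w}\le\frac{u+v}{\sqrt{(1-4t_{in}^2)(1-4t_{jn}^2)}}=\frac{c'_{ij}}{\sqrt{d'_id'_j}},
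$$

where

$$
c'_{ij}=c_{ij}+\frac{c_{in}c_{jn}}{d_n},\qquad d'_i=d_i-\frac{4c_{in}^2}{d_n}\in(0,1].
$$

It remains to verify (4.2) for these numbers. As $6c_{in}\le s_n$,

$$
s'_i=d'_i-\sum_{j<n,\,j\ne i}c'_{ij}=s_i+\frac{c_{in}(s_n-3c_{in})}{d_n}\ge s_i+\frac{c_{in}s_n}{2d_n}>0.
$$

Consequently,

$$
s'_is'_j\ge s_is_j+\frac{s_is_nc_{jn}+s_js_nc_{in}}{2d_n}\ge6c_{ij}+\frac{6c_{in}c_{jn}}{d_n}=6c'_{ij}.
$$

By induction $t'$ is safe, and so is $t$. ∎

In particular, row sums at most $1-\varepsilon$ and entries at most $\varepsilon^2/6$ are safe in every dimension. The constant 1 is optimal. If the average row sum exceeds 1, the margins $\sigma_{-t_{ij}}$ would give $X_1+\dots+X_n$ a negative variance.

For equal entries, the recursion can be followed more closely.

**Proposition 4.3.** *For $n\ge3$, the constant vector with entries $1/\big(n+\log\frac{n-1}{2}\big)$ belongs to $\mathcal S(K_n)$.*

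*Proof.* Let $0<\theta<1$ and $t=\theta/(1+\theta+\theta^2)<1/3$. With all three parameters equal to $t$, formula (3.1) gives

$$
R_a^2=\frac{1+t}{1-3t}=\Big(\frac{1+\theta}{1-\theta}\Big)^2 .
$$

So $t'=\theta$ in Proposition 4.1. Define $y_3=3$ and $y_{n+1}=y_n+1+1/y_n$. By Theorem 3.2 and induction, the constant vector $1/y_n$ is safe for $K_n$. Since $y_n\ge n$, we have

$$
y_n\le n+\sum_{j=3}^{n-1}\frac1j\le n+\log\frac{n-1}{2}. \qquad ∎
$$

### 4.2. The density-ratio constants

We now return to (1.1). For $n\ge3$, put

$$
\Lambda_n=\frac{n+1}{n-1}\quad(n\text{ odd}),\qquad \Lambda_n=\sqrt{\frac{n+2}{n-2}}\quad(n\text{ even}).
$$

The following example extends the binary obstruction for three variables.

**Example 4.1.** Let $u=\lfloor(n-1)/2\rfloor$ and $v=\lceil(n-1)/2\rceil$, so that $\Lambda_n^2=(1+1/u)(1+1/v)$. Let $\nu(1)=p$ and $\nu(0)=q=1-p$, where $p\sqrt{v(v+1)}=q\sqrt{u(u+1)}$. For $\lambda\ge1$, prescribe for every pair the law

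$$
\mu_{ij}(x,y)=Z^{-1}\nu(x)\nu(y)\lambda^{|x-y|},\qquad x,y\in\{0,1\},
$$

where $Z$ is the normalizing constant. This family is consistent and satisfies (1.1) with $M/m=\lambda$.

Suppose that it has a joint law. Let $N$ be the number of ones and $\bar N=n-N$. Comparing roots and leading coefficients gives

$$
v(v+1)N(N-1)+u(u+1)\bar N(\bar N-1)-2uvN\bar N=n(n-1)(N-u)(N-u-1).
$$

The right-hand side is nonnegative because $N$ is an integer. Taking expectations, we find

$$
0\le v(v+1)p^2+u(u+1)q^2-2uv\lambda pq=2uvpq(\Lambda_n-\lambda).
$$

So the family is incompatible when $\lambda>\Lambda_n$. As $\Lambda_4=\sqrt3<2$, the constant vector $1/3$ is not safe for $K_4$, although it satisfies (3.7).

**Theorem 4.4 (Bivariate margins).** *We have $\lambda_{32}=2$, and the ratio $M/m=2$ itself guarantees compatibility. For every $n\ge3$,*

$$
1+\frac{2}{n-1+\log\frac{n-1}{2}}\le\lambda_{n2}\le\Lambda_n .
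$$

*In particular, $\lambda_{n2}=1+2/n+O(n^{-2}\log n)$.*

*Proof.* Put $y=n+\log\frac{n-1}{2}$. If $M/m\le(y+1)/(y-1)$, then every pair has $\tau\le1/y$ by Proposition 2.1(ii), and Proposition 4.3 gives a joint law. The upper bound is Example 4.1. For $n=3$, both bounds equal 2. ∎

**Remark 4.1.** The lower bound uses only odds ratios. It therefore remains valid if each pair has its own product reference measure and its own constants $m$ and $M$.

For margins of higher dimension, a different argument gives the order of magnitude when $k$ is even. It carries over to general product spaces a hypercontractive estimate that was used on the discrete cube by O'Donnell and Zhao [13].

**Proposition 4.5.** *For each $k\ge2$ there is a constant $C_k$ such that, for all sufficiently large $n$,*

$$
(2e)^{-k}n^{-k/2}\le\lambda_{nk}-1\le C_k\,n^{-\lfloor k/2\rfloor}.
$$

*Proof.* For the lower bound, let the state spaces be finite, put $\nu=\bigotimes_i\nu_i$, and assume $M/m\le1+\delta$ with $\delta=(2e)^{-k}n^{-k/2}$. By Farkas' lemma, it suffices to show that $\sum_\alpha\int f_\alpha\,d\mu_\alpha\ge0$ whenever $F(x)=\sum_\alpha f_\alpha(x_\alpha)$ is nonnegative.

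Let $F=\sum_{|S|\le k}F_S$ be the Hoeffding decomposition under $\nu$. Thus $F_S$ depends only on $x_S$ and has mean zero in each of these coordinates. By consistency, the family has a well-defined density $\rho_S$ on the coordinates in $S$. Since $m\le1\le M$, we have $|\rho_S-1|\le\delta$. Therefore

$$
\sum_\alpha\int f_\alpha\,d\mu_\alpha=F_\varnothing+\sum_{S\ne\varnothing}\int F_S(\rho_S-1)\,d\nu\ge F_\varnothing-\delta\sum_{S\ne\varnothing}\|F_S\|_{L^1(\nu)}. \tag{4.3}
$$

Take independent $X^+,X^-\sim\nu$, and define $H(\epsilon)=F(X_1^{\epsilon_1},\dots,X_n^{\epsilon_n})$ for $\epsilon\in\{-1,1\}^n$. This is a nonnegative polynomial of degree at most $k$. Its Fourier coefficients satisfy

$$
\mathbb E\big[\widehat H(S)\mid X_S^+\big]=2^{-|S|}F_S(X_S^+).
$$

Every polynomial of degree at most $k$ on the uniform cube satisfies $\|H\|_2\le e^k\|H\|_1$; see [12], Theorem 9.22. There are at most $n^k$ nonempty sets $S$ with $|S|\le k$. Jensen's inequality and the Cauchy–Schwarz inequality now give

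$$
\sum_{S\ne\varnothing}\|F_S\|_{L^1(\nu)}\le2^k\,\mathbb E\sum_{S\ne\varnothing}|\widehat H(S)|\le(2e)^kn^{k/2}\,\mathbb E\|H\|_1=F_\varnothing/\delta .
$$

Hence (4.3) is nonnegative.

For the upper bound, put $r=2\lfloor k/2\rfloor$ and let $0<\eta<1/k$. Relative to the uniform law on signs, prescribe the consistent densities

$$
\rho_\alpha(x)=1-\eta\sum_{S\subset\alpha,\,|S|=r}\ \prod_{i\in S}x_i .
$$

Here $M/m\le(1+k\eta)/(1-k\eta)$. For independent symmetric signs, the $r$th moment of the sum is at most $(r-1)!!\,n^{r/2}$. A joint law for our family would thus satisfy

$$
0\le\mathbb E(X_1+\dots+X_n)^r\le(r-1)!!\,n^{r/2}-\eta\,n(n-1)\cdots(n-r+1).
$$

This fails for $\eta=2(r-1)!!\,n^{-r/2}$ and large $n$. ∎

## 5. Conclusion and discussion

We determined which bounds on odds ratios guarantee compatibility for three variables (Theorem 3.2) and for all graphs without a $K_4$ minor (Theorem 3.4). In these cases the conditions that are necessary for symmetric signs are sufficient on all state spaces. As a consequence, $\lambda_{32}=2$. The same construction controls conditional odds ratios, which gives a dimension-free criterion (Theorem 4.2) and the sharp first-order behavior of $\lambda_{n2}$ (Theorem 4.4).

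We have not found the exact value of $\lambda_{n2}$ for $n\ge4$. Our bounds give $8/5\le\lambda_{42}\le\sqrt3$, and we conjecture that $\lambda_{n2}=\Lambda_n$ for all $n$. Example 4.1 shows why four variables are harder: biased coins are then more restrictive than symmetric ones, whereas Proposition 4.1 keeps no information about the univariate margins. For odd $k\ge3$, the two bounds in Proposition 4.5 differ by a factor of order $\sqrt n$.

Finally, our criteria are sharp as guarantees that hold for all margins. A particular family may violate them and still be compatible. A pair with unbounded odds ratios, such as a Gaussian pair with nonzero correlation, has $\tau=1$ however small its correlation is. Useful criteria for such pairs must take the univariate margins into account.
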